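\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{addendum}{Addendum to Theorem C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dax}{Dax}
\DeclareMathOperator{\dax}{dax}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cha's splitting theorem]{A short proof of Cha's splitting theorem for mapping class groups of 4-manifolds}
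\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha proved that, for many topological 4-manifolds containing a disk with a dual sphere in the boundary, the pseudoisotopy-trivial and homotopy-trivial mapping class groups share a free abelian retract or direct factor of explicit rank.
We give a short proof of this theorem, with the same hypotheses and rank, including its smooth and stably smoothable versions.
Poincar\'e duality and the Hurewicz theorem replace topological transversality and ambient surgery.
One degree computation replaces the light bulb theorems.
\end{abstract}

\maketitle

\section{Introduction}

Homotopic homeomorphisms of a closed simply connected 4-manifold are isotopic \cite{Per86,Qui86,GGHKP26}.
This fails badly in the presence of a fundamental group, as Budney and Gabai showed for hyperbolic 4-manifolds and for $S^1\times D^3$ \cite{BG25}.
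Cha \cite{Cha26a} recently used the Dax invariant of disks to split large free abelian groups off the homotopy-trivial mapping class group.
His theorem requires neither a smooth structure nor a good fundamental group.

In this paper we give a simpler proof of that result, Theorem~C of \cite{Cha26a}.
We also prove Theorems~A and~B, on which it rests, and its application to non-smoothable manifolds, Theorem~D.
We keep Cha's lettering.
His separate results on Torelli groups are not treated here.

\subsection{Main results}

Throughout, $M$ is a connected oriented topological 4-manifold, possibly noncompact, and $D\colon D^2\to M$ is a locally flat neat disk.
The basepoint of both $M$ and $\partial M$ is $*=D(0,1)$.
We write $\pi=\pi_1(M)$ and denote the universal cover by $\tM$.

Homeomorphisms of $M$ fix $\partial M$ pointwise, and their homotopies are proper and rel $\partial M$.
Let $\Homeo^{pi}(M)\subset\Homeo^h(M)$ be the groups of homeomorphisms that are pseudoisotopic and homotopic to the identity, respectively.
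Their smooth counterparts are $\Diff^{pi}(M)\subset\Diff^h(M)$.
We call $M$ \emph{stably smoothable} if some $M\#k(S^2\times S^2)$ has a smooth structure, which we then fix.
A homeomorphism of such an $M$ is \emph{stably smoothable} if its extension by the identity to some further stabilization is isotopic to a diffeomorphism.

\subsubsection{The invariant}

Let $\Z[\pi\sm1]^\sigma$ consist of the finite sums $\sum_{g\ne1}n_gg$ with $n_g=n_{g^{-1}}$.
In Section~\ref{sec:dax} we construct the Dax homomorphism $d\colon\pi_3(M)\to\Z[\pi\sm1]^\sigma$ and the invariant $\Dax(D_0,D_1)$ of homotopic disks, which lies in the cokernel $D_M$ of $d$.
Let $\Sigma_M\subset D_M$ be the span of the classes $g+g^{-1}$, and put $\Delta_D(f)=\Dax(D,fD)$.

\begin{theoremalpha}\label{thm:A}
For every neat disk $D$, the invariant $\Delta_D$ defines a homomorphism
\[
\pi_0\Homeo^h(M)\longrightarrow\Sigma_M.
\]
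\end{theoremalpha}

\subsubsection{Realization}

A \emph{geometric dual} of $D$ is a 2-sphere immersed in $\partial M$ that meets $\partial D$ once, transversely.

\begin{theoremalpha}\label{thm:B}
If $D$ has a geometric dual, then $\Homeo^{pi}(M)$ has an abelian subgroup $\Lambda$ with $\Delta_D(\Lambda)=\Sigma_M$.
For smooth $M$ one can take $\Lambda\subset\Diff^{pi}(M)$.
For stably smoothable $M$ one can take $\Lambda$ to consist of stably smoothable homeomorphisms.
\end{theoremalpha}

This is slightly stronger than the statement in \cite{Cha26a}, where the homeomorphisms commute up to isotopy.

\subsubsection{Retracts and direct factors}

Let $\iota_M$ be the number of sets $\{g,g^{-1}\}$ with $1\ne g\in\pi$, and let $\beta_3(\tM)=\rk H_3(\tM)$.
Let $\rk\mu_2$ be the rank of the span of the values of Wall's reduced self-intersection invariant $\mu_2\colon\pi_2(M)\to\Z[\pi]/\langle1,\,g-g^{-1}\rangle$.

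\begin{theoremalpha}\label{thm:C}
Assume that $D$ has a geometric dual and that $\rk\mu_2$ and $\beta_3(\tM)$ are finite.
Put
\[
r=\iota_M-\rk\mu_2-\beta_3(\tM),
\]
read as $r=\iota_M$ when $\iota_M$ is infinite, and assume $r>0$.
Then there is a free abelian subgroup $A\subset\pi_0\Homeo^{pi}(M)$ of rank $r$ which is a retract of both $\pi_0\Homeo^{pi}(M)$ and $\pi_0\Homeo^h(M)$.
If $\pi_1(\partial M)\to\pi$ is onto, then $A$ is a direct factor of both.
\end{theoremalpha}

\begin{addendum}
For stably smoothable $M$, the classes in $A$ are stably smoothable.
For smooth $M$, the same conclusions hold for a subgroup $A'\subset\pi_0\Diff^{pi}(M)\subset\pi_0\Diff^h(M)$ which maps isomorphically to $A$.
\end{addendum}

\subsubsection{Non-smoothable 4-manifolds}

Write $\ks$ for the Kirby--Siebenmann invariant.

\begin{theoremalpha}\label{thm:D}
Let $n\ge1$ and $\kappa\in\Z_2$.
There are infinitely many homeomorphism types of compact non-smoothable 4-manifolds $M$ such that $\pi$ is free of rank $n$, $\ks(M)=\kappa$, and $\pi_0\Homeo^{pi}(M)$ and $\pi_0\Homeo^h(M)$ share a direct factor $\Z^\infty$.
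\end{theoremalpha}

\subsection{Relation to earlier work}

The overall plan is Cha's: construct a homomorphism, realize its values by commuting maps, and bound the rank of its target.
The Dax invariant \cite{Dax72,Gab21,KT24} was first defined for topological disks by stable smoothing \cite{CK25}.
Cha has since given a homological definition \cite{Cha26b}, which also makes $\Delta_D$ visibly additive; see \cite{LXZ26} for another approach.
Section~\ref{sec:dax} is a version of his definition, written in the universal cover.
The simplifications offered here concern the three steps that remain once such a definition is available.

\begin{enumerate}
\item \emph{The values lie in $\Sigma_M$.}
The proof in \cite{Cha26a} uses topological transversality, normal bundles and immersion theory, the Lickorish--Wallace theorem, and the simple connectivity of $\mathrm{TOP}(4)/\mathrm{TOP}(4,2)$.
We keep its idea of pulling $D$ back by the homotopy and capping off loops in dimension six.
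But we ask only for a singular 3-ball that misses its deck translates, instead of an embedded one.
Duality and the Hurewicz theorem provide it.

\item \emph{Realization.}
The proof in \cite{Cha26a} uses the light bulb theorem for disks \cite{KT24}, light bulb smoothing \cite{CK25}, and Gabai's calculation for self-referential disks \cite{Gab21}.
Our homeomorphisms are of the same kind, namely self-referential barbell maps \cite{BG19,LWXZ26}.
We describe each one by an immersion of a fixed model.
The pseudoisotopy is then a formula, and the invariant is the degree of an explicit map to $\R^4$.
We never smooth a disk or determine its isotopy class.

\item \emph{The rank.}
In place of the diagram of \cite[Theorem~3.16]{KT24} and the ensuing diagram chase, we use the fact that $H_4(S^2\times S^2)$ is cyclic.
\end{enumerate}

Theorems~\ref{thm:A}--\ref{thm:C} use just one result special to dimension four: the complement of an interior point $p_0\in M$ is smoothable \cite[Section~8.2]{FQ90}.
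It serves only for general position and for thickening arcs.
We fix such a smooth structure, taking the restriction of the given one if $M$ is smooth or stably smoothable.
As in \cite{Cha26a}, the circle $\partial D$ is assumed smooth.

\subsection{Organization of the paper}

Section~\ref{sec:dax} sets up the invariant.
Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:homeo}, \ref{sec:real}, \ref{sec:split} and~\ref{sec:ex}, respectively.

\section{The Dax invariant of disks}\label{sec:dax}

We use intersection numbers in their homological form \cite[Chapter~VIII]{Dol72}.
Let $X\subset Y$ be a cooriented submanifold of codimension $n$, closed as a subset; $Y$ need only be a manifold near $X$.
Let $\varphi$ map an oriented $n$-manifold to $Y$, with $\varphi^{-1}(X)$ compact and in the interior.
The Thom class of $X$ then gives an integer $\varphi\cdot X$, which depends only on $\varphi$ near $\varphi^{-1}(X)$.
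It is additive over disjoint compact pieces of $\varphi^{-1}(X)$.
It is invariant under homotopies during which this preimage stays in a compact part of the interior.
Without orientations, the same holds modulo~2.

\subsection{Coincidences of a homotopy}

Lift the basepoint to $\tM$.
We lift disks and homeomorphisms accordingly, and denote the lifts by the same letters.
Call a subset of a $\pi$-space \emph{separated} if it is disjoint from its translate by every $g\ne1$.
For example, the lift of an embedded disk is separated.
Put
\[
M^\circ=\inte\tM\cup\partial D,\qquad B=D^2\times I.
\]
Then $M^\circ\cap gM^\circ=\inte\tM$ for $g\ne1$.
Using a collar, any map of a compact polyhedron to $\tM$ can be pushed into $M^\circ$ by a small homotopy, rel any closed set already mapped to $M^\circ$.
So all homotopies below may be taken in $M^\circ$.

A map $h\colon B\to M^\circ$, written $h_t(x)=h(x,t)$, is \emph{admissible} if $h(\partial D^2\times I)\subset\partial D$ and each of $h_0$, $h_1$ has separated image.
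For $g\ne1$, a \emph{$g$-coincidence} of $h$ is a triple $(x,y,t)$ with
\[
h_t(x)=g\,h_t(y).
\]
At a coincidence, $x$ and $y$ are distinct interior points and $0<t<1$.
Hence no coincidence lies on the boundary of the convex 4-dimensional body
\[
P=\{(x,y,t)\in D^2\times D^2\times I\mid x_1\le y_1,\ x_2=y_2\}.
\]
Let $\widehat h\colon P\to M^\circ\times M^\circ$ send $(x,y,t)$ to $(h_t(x),h_t(y))$, and let $\Gamma_g=\{(gz,z)\mid z\in\inte\tM\}$.
Define
\[
n_g(h)=\widehat h\cdot\Gamma_g,\qquad \dax(h)=\sum_{g\ne1}n_g(h)\,g.
\]
The sum is finite because $h(B)$ is compact.
It is invariant under deformations through admissible maps and additive under concatenation in $t$.
It vanishes if every $h_t$ has separated image.

\begin{lemma}\label{lem:sym}
Let $Z$ be open and closed in the set of $g$-coincidences, and let $\overline Z$ be the set of $g^{-1}$-coincidences obtained by exchanging $x$ and $y$.
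Then $Z\cap P$ contributes the same amount to $n_g(h)$ as $\overline Z\cap P$ does to $n_{g^{-1}}(h)$.
In particular, $\dax(h)\in\Z[\pi\sm1]^\sigma$.
\end{lemma}

\begin{proof}
Rotate $x$ and $y$ together through a half turn.
This moves $P$ inside $D^2\times D^2\times I$ without its boundary meeting a coincidence, so the contribution of $Z$ stays constant.
The half turn followed by the exchange of $x$ and $y$ maps $P$ to itself by
\[
(x_1,y_1,x_2,t)\longmapsto(-y_1,-x_1,-x_2,t),
\]
which preserves orientation.
Exchanging the factors of $M^\circ\times M^\circ$ takes $\Gamma_g$ to $\Gamma_{g^{-1}}$, and it preserves coorientations since $\dim M$ is even.
\end{proof}

The last assertion of the lemma is due to \cite{KT24} in the smooth case and to \cite{Cha26b} in general.

\subsection{The invariant of a pair of disks}

Maps $(B,\partial B)\to(M^\circ,*)$ are admissible, so $\dax$ defines a homomorphism $d\colon\pi_3(M)\to\Z[\pi\sm1]^\sigma$.
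Recall that $D_M$ is its cokernel.

\begin{definition}
If $h$ is a homotopy rel boundary between neat disks $D_0$ and $D_1$ bounded by $\partial D$, let $\Dax(D_0,D_1)$ be the class of $\dax(h)$ in $D_M$.
\end{definition}

To see that this is well defined, let $h'$ be another such homotopy.
Precompose both with a self-map of $(D^2,\partial D^2)$, homotopic to the identity, that collapses the upper half disk to $(0,1)$.
Then $h'$ is homotopic rel $\partial B$ to a map that equals $h$ on $\{x_2\le0\}$ and represents some $\xi\in\pi_3(M)$ on $\{x_2\ge0\}$.
Since $x_2=y_2$ on $P$, the two halves contribute separately, and $\dax(h')=\dax(h)+d(\xi)$.

It follows that $\Dax(D_0,D_2)=\Dax(D_0,D_1)+\Dax(D_1,D_2)$, and that $\Dax$ is unchanged when either disk is deformed through embeddings rel boundary.

\begin{remark}
This is the invariant used in \cite{CK25,Cha26a}; compare \cite{Cha26b}.
Indeed, for a generic smooth $h$, the $g$-coincidences in $P$ are Dax's double points with label $g$, and we orient $P$ so that the signs agree.
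The invariant of \cite{CK25} counts these points after stabilizing $M\sm p_0$ away from $h$, concatenating $h$ with isotopies, reparametrizing and perturbing.
None of these operations changes $n_g$.
The same applies to $d$, once the base arc used there is shrunk to a point within $\partial D$.
\end{remark}

\section{The invariant of homotopy-trivial homeomorphisms}\label{sec:homeo}

The content of Theorem~\ref{thm:A} is that the coefficients of the elements of order two can be made even.
Fix $f\in\Homeo^h(M)$, and let $S\colon\partial B\to\partial(\tM\times I)$ be the evident parametrization of the sphere
\[
(D\times0)\cup(\partial D\times I)\cup(fD\times1).
\]

\subsection{A separated null-homotopy}

\begin{lemma}\label{lem:ball}
There is a map $c=(h,\tau,\psi)\colon B\to M^\circ\times I\times\R$ with separated image such that $(h,\tau)|_{\partial B}=S$.
\end{lemma}

\begin{proof}
Lift a proper homotopy rel $\partial M$ from $\id$ to $f^{-1}$, and let $\Phi\colon\tM\times I\to\tM\times I$ be its track.
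This map is proper and equivariant.
It restricts to a self-homeomorphism of the boundary taking $S$ to $\partial(D\times I)$.
Choose a separated open neighborhood $U'$ of $D\times I$.
Then $U=\Phi^{-1}(U')$ is a separated open set, and $\Phi\colon U\to U'$ is a proper map of oriented 5-manifolds that restricts to a homeomorphism $\partial U\to\partial U'$.

By Poincar\'e--Lefschetz duality, a class in $H_2(\partial U)$ vanishes in $H_2(U)$ exactly when its dual in $H^2_c(\partial U)$ extends to $H^2_c(U)$, and likewise for $U'$.
The dual of $\partial(D\times I)$ extends over $U'$.
Pulling this extension back by $\Phi$ shows that $S$ is null-homologous in $U$.
Since oriented bordism and homology agree in degree two, $S$ extends to a map $k\colon W\to U$, where $W$ is a compact connected oriented 3-manifold with $\partial W=\partial B$.

Attach finitely many 2-disks to $W$, along disjoint interior circles, to get a simply connected complex $W^+$.
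Extend $k$ to a map from $W^+$ to the simply connected space $\tM\times I$.
Since $2+2<5$, after a small perturbation rel $\partial W$ the union of the closed 2-disks maps injectively to $M\times I$, and we still have $k(W)\subset U$.
Choose a continuous function $\psi\colon W^+\to\R$ whose zero set is $W$.

The map $(k,\psi)$ has separated image.
Indeed, two points with the same value of $\psi$ lie both in $W$ or both in the union of the disks, and $k$ maps each of these two sets to a separated set.
The sphere $\partial W$ is null-homologous in $W^+$, hence null-homotopic by the Hurewicz theorem.
Compose a null-homotopy $B\to W^+$ with $(k,\psi)$, and push the first component into $M^\circ$ rel $\partial B$.
By compactness, a small enough push keeps the image separated.
\end{proof}

\subsection{The values of the invariant}

The first component $h$ of $c$ is an admissible homotopy from $D$ to $fD$.
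The count in the next proof is a homological form of the reduction from the Dax invariant to the Freedman--Quinn invariant \cite{ST22,KT24}.

\begin{lemma}\label{lem:even}
If $g$ has order two, then $n_g(h)$ is even.
\end{lemma}

\begin{proof}
Put $Y=M^\circ\times\R^2$.
For $0\le\lambda\le1$ define $c_\lambda\colon B\to Y$ by
\[
c_\lambda=\bigl(h,\ (1-\lambda)\tau+\lambda t,\ (1-\lambda)\psi+\lambda x_2\bigr),
\]
and consider the equation $c_\lambda(p)=g\,c_\lambda(p')$, which is symmetric in $p$ and $p'$.
It has no solution for $\lambda=0$.
For $\lambda>0$, every solution consists of two distinct interior points of $B$.
Indeed, $h(p)\in M^\circ\cap gM^\circ$ excludes $p\in\partial D^2\times I$.
If $p\in D^2\times i$ with $i\in\{0,1\}$, the second coordinate forces $p'\in D^2\times i$, which is impossible because $h_i$ has separated image.

The unordered pairs $\{z,gz\}$, with $z\in\inte\tM\times\R^2$, form a closed subset $X$ of the symmetric square of $Y$.
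It misses the diagonal and is a submanifold of codimension six.
By the previous paragraph, the symmetric square of $c_\lambda$ has a mod~2 intersection number with $X$ that is independent of $\lambda$.
Taking $\lambda=0$ shows that this number is zero.

Now take $\lambda=1$, so that $c_1(x,t)=(h_t(x),t,x_2)$.
Each solution has a unique ordering $p=(x,t)$, $p'=(y,t')$ with $x_1<y_1$.
Among pairs ordered in this way, the last two equations $t=t'$ and $x_2=y_2$ cut out $P$ transversely, and the remaining equation is $h_t(x)=gh_t(y)$.
So the intersection number is $n_g(h)$ modulo~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:sym} and~\ref{lem:even}, $\dax(h)$ is an integral combination of elements $g+g^{-1}$.
Thus $\Delta_D(f)\in\Sigma_M$.
An isotopy of $f$ moves $fD$ through embeddings, so it does not change $\Delta_D(f)$.
Finally, the lift of $f$ commutes with $\pi$, so $f\times f$ preserves each cooriented $\Gamma_g$, and composition with $f$ preserves $\dax$.
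Hence for $f'\in\Homeo^h(M)$,
\[
\Delta_D(ff')=\Dax(D,fD)+\Dax(fD,ff'D)=\Delta_D(f)+\Delta_D(f').\qedhere
\]
\end{proof}

\section{Realization of the values}\label{sec:real}

In this section $D$ has a geometric dual $G$.
A meridian of $\partial D$ is then null-homotopic in the exterior of $\partial D$ in $\partial M$, so by Dehn's lemma we may take $G$ smoothly embedded.
We may also assume that $D$ is a product in a smooth collar of $\partial M$.
To arrange this, push $M$ into itself along the collar and extend the image of $D$ by the trace of $\partial D$.
This deforms $D$ through embeddings, so it does not change $\Delta_D$.

\subsection{The model}

Let $J=(-1,1)$.
Our model is a spherical shell with a rod attached, times an interval:
\[
K=\{w\in\R^3\mid 1<|w|<3\}\cup\bigl((2,9)\times J^2\bigr),\qquad N=K\times J.
\]
Write points of $N$ as $(w,s)$.
Let $V\subset N$ be the shell times $J$.
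It contains the open disk $E=e\times J$, where $e=(-3,-1)\times0\times0$.
Let $q=(8,0,0)$ and $\ell=q\times J$.
The rod contains two cubes, on which we use orientation-preserving coordinates $(a_i,b_i)\in J\times J^3$:
\begin{align*}
Q_1&=\{4<w_1<6\}, & (a_1,b_1)&=\bigl(w_1-5,\ (w_2,w_3,s)\bigr),\\
Q_2&=\{7<w_1<9\}, & (a_2,b_2)&=(-s,\ w-q).
\end{align*}
For small $\delta>0$, let $C_\delta=\{b_2\in[-\delta,\delta]^3\}\subset Q_2$, a closed tube around $\ell$.

The following isotopy spins $\ell$ once around the shell.
Its end is the barbell map of \cite{BG19}.

\begin{lemma}\label{lem:model}
There are $\epsilon>0$ and a compactly supported smooth isotopy $\phi_t$ of $N$, starting at the identity and stationary near $t=0,1$, such that:
\begin{enumerate}
\item $\phi_1$ is the identity on $C_{2\epsilon}$;
\item the map $E\times I\to N$, $(y,t)\mapsto\phi_t(y)$, meets $\ell$ exactly once, transversely.
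\end{enumerate}
\end{lemma}

\begin{proof}
The sphere $|w|=2$, joined to $q$ along the rod, gives a smooth map $\gamma\colon J\times I\to K$ that equals $q$ outside a compact subset of $J\times(0,1)$ and meets $e$ once, transversely.
Choose a bump function $\chi$ on $\R^3$, equal to $1$ on some cube $[-2\epsilon,2\epsilon]^3$, with $\gamma(s,t)+\supp\chi\subset K$ for all $s,t$.
Let $\phi_t^{-1}$ be the flow of the time-dependent vector field
\[
\bigl(\chi(w-\gamma(s,t))\,\partial_t\gamma(s,t),\ 0\bigr).
\]
Then $\phi_t^{-1}(q+v,s)=(\gamma(s,t)+v,s)$ for $v\in[-2\epsilon,2\epsilon]^3$, which gives (1).
It also shows that the track of $\phi_t^{-1}(\ell)$ meets $E\times I$ once, transversely, in $N\times I$.
Applying the diffeomorphism $(p,t)\mapsto(\phi_t(p),t)$ gives (2).
\end{proof}

\subsection{Immersing the model}

For $g\ne1$, call a smooth orientation-preserving immersion $j\colon N\to\inte M\sm p_0$ a \emph{$g$-plumbing} if:
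\begin{enumerate}
\item[(a)] $j^{-1}(D)=E$;
\item[(b)] $j$ identifies each point $(a,b)$ of $Q_1$ with the point $(a,\epsilon b)$ of $Q_2$, and makes no other identifications;
\item[(c)] the lift $\tilde\jmath\colon N\to\tM$ taking $E$ into $D$ satisfies $\tilde\jmath(Q_1)\subset g\,\tilde\jmath(Q_2)$.
\end{enumerate}
In words, the rod leaves $V$, threads its own tip $Q_2$ along $\ell$, and travels around $g$ before arriving at $Q_2$.

\begin{lemma}\label{lem:plumb}
There are $g$-plumbings $j_g$, one for each $g\ne1$, with pairwise disjoint images.
If $\pi_1(\partial M)\to\pi$ is onto, they can be chosen in a collar of $\partial M$.
\end{lemma}

\begin{proof}
The group $\pi$ is countable, so we proceed by induction.
Suppose that the earlier images lie in a compact set $L\subset\inte M\sm p_0$ which is a regular neighborhood of a 2-complex.
A thickened parallel copy of $G$, close enough to $\partial M$, gives an embedding $j$ of $\overline V$ that misses $L$ and meets $D$ in $j(\overline E)$.
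Embed $\overline Q_2$ nearby, away from $L\cup D\cup j(\overline V)$.
Take both embeddings to preserve orientation, and define $j$ on $\overline Q_1$ by (b).

The rest of $N$ consists of two 1-handles, one from $V$ to $Q_1$ and one from $Q_1$ to $Q_2$.
Their ends are already mapped disjointly to the boundaries of $j(\overline V)$ and $j(\overline Q_2)$.
By general position, their cores can be embedded disjointly in the complement of $L\cup D\cup j(V)\cup j(Q_2)$, in any prescribed homotopy classes of paths in $M$.
Choose the class of the second core so that (c) holds.
Since the orientations at the ends agree, the cores can be thickened to complete $j$.
The closure of $j(N)$ is $S^2\times D^2$ with a 0-handle and two 1-handles added, so the induction continues.

If $\pi_1(\partial M)\to\pi$ is onto, the whole construction can be made in a collar.
\end{proof}

The map $j_g$ embeds $N\sm C_\epsilon$, which contains the support of $\phi_1$.
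Define
\[
f_g=j_g\phi_1j_g^{-1}\ \text{ on }j_g(N\sm C_\epsilon),\qquad f_g=\id\ \text{ elsewhere.}
\]
The next proof puts the argument of \cite[Proposition~2.6]{BG25} into a formula.

\begin{lemma}\label{lem:pi}
The map $f_g$ is pseudoisotopic to the identity, smoothly so if $M$ is smooth.
\end{lemma}

\begin{proof}
Choose a smooth function $\rho\colon N\to[0,2]$ that equals $2$ on $C_\epsilon$ and is supported in $\inte C_{2\epsilon}$.
By (b), the immersion
\[
\Psi\colon N\times I\to M\times[-3,1],\qquad\Psi(p,t)=(j_g(p),\ t-\rho(p))
\]
is injective.
The track $T(p,t)=(\phi_t(p),t)$ has compact support.
This support meets $N\times\partial I$ only in $\supp\phi_1\times1$, near which $\Psi=j_g\times\id$.
Hence $\Psi T\Psi^{-1}$ extends by the identity over $M\times[-3,1]$.
The extension is $f_g$ on $M\times1$ and the identity on the rest of the boundary.
\end{proof}

\subsection{Computation of the invariant}

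The following value agrees with Gabai's \cite[Theorem~4.9]{Gab21}.

\begin{lemma}\label{lem:value}
$\Delta_D(f_g)=\pm(g+g^{-1})$.
\end{lemma}

\begin{proof}
Write $j=j_g$, and use it to identify $E$ with an open subset of $D^2$.
Define a homotopy from $D$ to $f_gD$ by $h_t=\tilde\jmath\phi_t$ on $E$ and $h_t=D$ elsewhere.
By (a) and (b), its coincidences are the triples with $x,y\in E$ for which $\phi_t(x)$ and $\phi_t(y)$ are distinct points identified by $j$.
They form a disjoint union $Z\sqcup\overline Z$, where $Z$ consists of those with $\phi_t(x)\in Q_1$ and $\phi_t(y)\in Q_2$.
By (c) and Lemma~\ref{lem:sym},
\[
\dax(h)=n\,(g+g^{-1}),
\]
where $n$ is the contribution of $Z\cap P$.
This holds also when $g=g^{-1}$.

Let $\Omega\subset P$ be the open set where $x,y\in E$, $\phi_t(x)\in Q_1$ and $\phi_t(y)\in Q_2$.
On $\Omega$, let $(a_1,b_1)$ be the coordinates of $\phi_t(x)$ and $(a_2,b_2)$ those of $\phi_t(y)$.
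Put
\[
\Theta_\lambda=(a_1-\lambda a_2,\ \lambda\epsilon b_1-b_2)\colon\Omega\to\R\times\R^3,\qquad0\le\lambda\le1.
\]
By (b), $n$ is, up to sign, the degree of $\Theta_1$ over $0$.

This degree does not depend on $\lambda$.
Indeed, $E$ misses the cubes, so $\phi_t(x)$ and $\phi_t(y)$ lie in the compact support of the isotopy.
Thus $b_1$ and $a_2$ stay in compact subsets of $J^3$ and $J$.
At a zero of $\Theta_\lambda$ the same is then true of $b_2$ and $a_1$, so all the zeros lie in a compact subset of $\Omega$.
The set $\Omega$ meets $\partial P$ only where $t=1$, and there are no zeros there because $\phi_1(E)$ misses $C_\epsilon$.

It remains to consider $\Theta_0=(a_1,-b_2)$.
The function $b_2$ depends only on $(y,t)$.
By Lemma~\ref{lem:model}(2) it has a single zero $(y^0,t^0)$, where it is a local homeomorphism.
So, up to sign, the degree is the algebraic number of times that $w_1(\phi_{t^0}(x))$ crosses the value $5$ as $x$ runs horizontally from $\partial D^2$ to $y^0$.
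This function on $E$ is negative outside a compact subset of $E$, and it equals $8$ at $y^0$.
Hence $n=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Lambda$ be the group generated by the $f_g$.
It is abelian because their supports are disjoint.
By Lemma~\ref{lem:pi} it lies in $\Homeo^{pi}(M)$, and in $\Diff^{pi}(M)$ when $M$ is smooth.
By Theorem~\ref{thm:A} and Lemma~\ref{lem:value}, $\Delta_D(\Lambda)=\Sigma_M$.
The elements of $\Lambda$ are compactly supported diffeomorphisms of $M\sm p_0$.
In the stably smoothable case $M\sm p_0$ is an open subset of the smooth manifold $M\#k(S^2\times S^2)$, so their extensions by the identity are smooth.
\end{proof}

\section{Splitting the mapping class groups}\label{sec:split}

We need two classical facts.
First, the kernel of the Hurewicz map $\pi_3(\tM)\to H_3(\tM)$ is generated by the compositions $\alpha\circ\eta$, where $\alpha\in\pi_2(\tM)$ and $\eta$ is the Hopf map \cite{Whi50}.
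Second, $\sum_{g\ne1}(\alpha\cdot g\alpha)\,g$ is the image of $\mu_2(\alpha)$ under the homomorphism sending each $g\ne1$ to $g+g^{-1}$ \cite[Theorem~5.2]{Wal99}.

\begin{lemma}\label{lem:rank}
$\rk d(\pi_3(M))\le\rk\mu_2+\beta_3(\tM)$.
\end{lemma}

\begin{proof}
Take representatives $\eta\colon(B,\partial B)\to(S^2,*)$ and $\alpha\colon(S^2,*)\to(M^\circ,*)$.
Then $\widehat{\alpha\eta}=(\alpha\times\alpha)\circ\widehat\eta$.
The map $\widehat\eta\colon P\to S^2\times S^2$ sends $\partial P$ into the union $L$ of the diagonal and $S^2\vee S^2$.
Since $L$ is a 2-complex, $\widehat\eta_*[P]=m\,[S^2\times S^2]$ in $H_4(S^2\times S^2,L)$ for some integer $m$.
Since $(\alpha\times\alpha)(L)$ misses every $\Gamma_g$, we obtain
\[
d(\alpha\circ\eta)=\pm m\sum_{g\ne1}(\alpha\cdot g\alpha)\,g.
\]
By the two facts above, $d$ maps the kernel of the Hurewicz map onto a group of rank at most $\rk\mu_2$.
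The quotient of $\pi_3(M)$ by this kernel has rank at most $\beta_3(\tM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} and its addendum]
The elements $g+g^{-1}$ form a basis of a free abelian group $\Sigma\subset\Z[\pi\sm1]$ of rank $\iota_M$.
We have $\Sigma_M=\Sigma/R$, where $R=\Sigma\cap d(\pi_3(M))$.
By Lemma~\ref{lem:rank}, $\rk R\le\rk\mu_2+\beta_3(\tM)<\infty$.
So $R$ lies in the span of finitely many basis elements, namely those occurring in a maximal independent subset of $R$.
Thus $\Sigma_M$ is the direct sum of a finitely generated group and a free abelian group, and it has rank at least $r$.
Choose a surjection $\theta\colon\Sigma_M\to\Z^r$.

Since $\Lambda$ is abelian, the surjection $\theta\Delta_D\colon\Lambda\to\Z^r$ splits.
The identity of $\Z^r$ therefore factors as
\[
\Z^r\longrightarrow\Lambda\longrightarrow\pi_0\Homeo^{pi}(M)\subset\pi_0\Homeo^h(M)\xrightarrow{\ \theta\Delta_D\ }\Z^r.
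\]
The image $A$ of $\Z^r$ in $\pi_0\Homeo^{pi}(M)$ is the required retract.
Its classes have representatives in $\Lambda$, so they are stably smoothable when $M$ is.
When $M$ is smooth, the identity also factors through $\pi_0\Diff^{pi}(M)\subset\pi_0\Diff^h(M)$, and we let $A'$ be the image of $\Z^r$ there.

If $\pi_1(\partial M)\to\pi$ is onto, choose $\Lambda$ to be supported in a collar, by Lemma~\ref{lem:plumb}.
Every homeomorphism or diffeomorphism fixing $\partial M$ is isotopic rel $\partial M$, in its own category, to one that fixes the collar.
Hence $A$ and $A'$ are central.
A central retract is a direct factor, with the kernel of the retraction as complement.
\end{proof}

\section{Non-smoothable examples}\label{sec:ex}

Contractible summands, which appear in \cite[Section~7]{Cha26a}, suffice for all cases of Theorem~\ref{thm:D}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The Poincar\'e homology sphere bounds a compact contractible 4-manifold $X_1$ \cite{Fre82}.
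Put $X_0=X_1\,\natural\,X_1$.
We have $\ks(X_1)=1$, and $\ks$ is additive under boundary sums \cite[Section~10.2B]{FQ90}, so $\ks(X_\kappa)=\kappa$.
Capping $X_\kappa$ off with one or two $E_8$-plumbings gives a closed simply connected manifold whose intersection form is definite and not diagonalizable.
By Donaldson's theorem \cite{Don83}, no smooth closed simply connected 4-manifold has such a form.
So $X_\kappa$ is not smoothable.

For $k\ge1$ let
\[
M_k=X_\kappa\,\natural\,n(S^1\times D^3)\,\natural\,k(S^2\times D^2).
\]
These manifolds have $\ks(M_k)=\kappa$ and are distinguished by their second Betti numbers.
If $M_k$ were smoothable, attaching cancelling 2- and 3-handles smoothly would give a smooth structure on $X_\kappa$.

The manifold $M_k$ is homotopy equivalent to a wedge of $n$ circles and $k$ two-spheres, so $\pi$ is free of rank $n$ and $\beta_3(\tM_k)=0$.
The boundary carries $\pi_1$ and $\pi_2$, so $\mu_2=0$.
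A disk $\mathrm{pt}\times D^2$ in the last summand has a geometric dual.
Theorem~\ref{thm:C} now gives the direct factor $\Z^\infty$.
\end{proof}

\end{document}
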